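\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem*{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem*{Rem}{Remark}

\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\V}{\mathcal V}
\newcommand{\CC}{\mathbf C}
\newcommand{\un}{\mathbf U}
\newcommand{\ort}{\mathbf O}
\newcommand{\osp}{\mathbf{OSp}}
\newcommand{\sph}{\mathbf S}
\newcommand{\BG}{\mathsf G}
\newcommand{\e}{\varepsilon}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
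\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}

\title{On volumes of compact homogeneous supermanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the volume of an arbitrary Riemannian supermanifold $G/K$ homogeneous under a compact supergroup $G$. The volume is zero unless the defect subalgebras of $G$ and $K$ have the same dimension. When they do, the volume is nonzero. After Voronov's normalization it equals the volume of a homogeneous submanifold, the `core', which for real $G$ is an ordinary manifold. The same holds for Liouville volumes.

For a metric coming from an invariant form on $\Lie G$, the nonzero normalized volumes are ratios $v(G)/v(K)$, where $v$ is given by a super version of Macdonald's formula. For unitary and orthosymplectic supergroups this yields a single expression in the Barnes function. It contains both the vanishing and the nonvanishing cases, and gives the exact form of Voronov's principle of analytic continuation.
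\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For ordinary compact groups, the volume of $G/K$ is $\vol G/\vol K$, and the volumes of groups are given by Macdonald's formula~\cite{mac}. For supergroups this quotient is usually $0/0$. Already the unitary supergroup $\un(n|m)$ has zero volume when $nm>0$, as Berezin found. Yet its homogeneous spaces often have nonzero volume.

Voronov~\cite{vor} computed the volumes of superspheres, complex projective superspaces and complex Stiefel supermanifolds. He considered the \emph{normalized volume}
\[
 \V(X)=\frac{\vol X}{g_{\dim X}}\,,\qquad g_{n|m}=(\sqrt\pi)^n(\sqrt2)^m\,,
\]
and noticed that in these examples it is the classical expression with each dimension $n|m$ replaced by its \emph{index} $n-m$. He conjectured a formula of this kind for the complex Grassmann supermanifold. He also asked how such analytic expressions can be reconciled with the ranges of parameters where the volume is identically zero.

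Several results have been obtained since. Stanford and Witten~\cite[App.~A]{sw} expressed Liouville volumes through an Euler class. Serganova and Sherman~\cite{ss} computed the volumes of complex and $\Pi$-symmetric Grassmannians, and found that the conjectured formula needs a correction. Serganova and Vaintrob~\cite{sv} treated further homogeneous spaces, on which an odd vector field has isolated zeros. Finally, Serganova, Sherman and Vaintrob~\cite{ssv} proved that $G/K$ has nonzero invariant volume exactly when $K$ contains a Sylow subgroup of $G$, in their sense. So there is a general criterion for vanishing. The value of the volume, as far as we are aware, has been known only for particular families.

In this paper we find the value in general. To each compact supergroup $G$ we attach a superdimension $\delta(G)$ and a subgroup $G^\flat$ of nonzero volume, the \emph{core} of $G$. The Lie superalgebra of the core is a product of an ordinary Lie algebra and factors $\mathfrak{osp}(1|2k)$. For any closed subgroup $K$ and any invariant metric on $G/K$, we prove (Theorem~\ref{thm.main}) that
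\[
 \V(G/K)=\begin{cases}
 \V(G^\flat/K^\flat)\neq0 & \text{if }\delta(K)=\delta(G)\,,\\
 0&\text{otherwise.}
 \end{cases}
\]
No assumption is made on the structure of $G$ or $K$, and the metric may be indefinite. If the metric comes from an invariant form on $\Lie G$, the first line equals $\V(G^\flat)/\V(K^\flat)$, and $\V(G^\flat)$ is an explicit product over roots (Theorem~\ref{thm.mac}). This covers the exceptional supergroups too.

For the classical series the result can be put as follows (Theorem~\ref{thm.an}). The zero volume of $\un(n|m)$ should be replaced by
\[
 \min(n,m)!\;(2\pi i\e)^m\,\V(\un;n-m+\e)\,,
\]
where $\V(\un;z)$ is the analytic continuation of $\V(\un(n))$, and similarly for $\osp(n|2m)$. The normalized volume of a quotient is then the limit of the ratio as $\e\to0$. This answers Voronov's question for these series. It gives the volumes of all unitary and orthosymplectic Stiefel and flag supermanifolds, and of the symmetric superspaces $\osp/\un$ and $\un/\osp$.

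The method is the localization of Schwarz and Zaboronsky~\cite{sz}, which was applied to volumes in~\cite{ss,sv}. Our zeros need not be isolated or nondegenerate, so we prove the statement that we use. The proofs do not depend on~\cite{ssv} or on the classification of simple Lie superalgebras.

Section~\ref{sec.core} constructs the core. Section~\ref{sec.hom} contains the general formulas, and Section~\ref{sec.class} applies them to classical supermanifolds. The results are discussed in Section~\ref{sec.disc}. Conventions and standard facts about integration are collected in Appendix~\ref{sec.app}.

\section{Compact supergroups and their cores}\label{sec.core}

\subsection{Recollection of compact supergroups}

Functions on our supermanifolds are complex-valued; that is, we work with cs-manifolds~\cite{dm,sv}. Real supermanifolds are included by complexifying their functions. The underlying manifold, or \emph{body}, of $X$ is denoted by $X_0$.

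A \emph{compact supergroup} $G$ is given by a Harish-Chandra pair $(G_0,\fg)$. Here $G_0$ is a compact Lie group, possibly disconnected, and $\fg=\fg_0\oplus\fg_1$ is a finite-dimensional complex Lie superalgebra with $\fg_0=(\Lie G_0)\otimes\CC$. The group $G_0$ acts on $\fg$ by automorphisms, extending its adjoint action on $\fg_0$ and integrating the adjoint action of $\fg_0$. A \emph{subgroup} $K=(K_0,\fk)$ is a subpair with $K_0$ closed. Real Lie supergroups with compact body, such as $\un(n|m)$, are examples. Another example is $\osp(n|2m)$, whose body we take to be the product of $\ort(n)$ and the compact symplectic group.

\subsection{The defect subalgebra}

For $x\in\fg_1$ put $x^2=\frac12[x,x]$. Call $x$ \emph{toral} if $x^2$ lies in the complexified Lie algebra of a torus of $G_0$, and let $A(x)$ be the smallest such torus. No nonzero weight of $A(x)$ vanishes on $x^2$. Since $[x^2,x]=0$, it follows that $A(x)$ fixes $x$. A torus $A(x)$ of the largest possible dimension will be called a \emph{defect torus} of $G$.

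For a torus $A$, we write $\fa$ for its complexified Lie algebra and $L=(Z_{G_0}(A),\fl)$, with $\fl=\fg^A$, for its centralizer. An element of a reductive Lie algebra is called nilpotent if it is an ad-nilpotent element of the derived algebra.

\begin{prop}\label{prop.conj}
1. Each torus $A(x)$ is contained in a defect torus, and all defect tori are conjugate in $G_0$.

2. A torus $A=A(Q)$ is a defect torus if and only if $x^2$ is nilpotent in $\fl_0/\fa$ for every $x\in\fl_1$.
\end{prop}

\begin{proof}
Fix a maximal torus $T\subset G_0$, and let $p\colon\fg_0\to\ft/W$ be the adjoint quotient for the identity component of $G_0$. We claim that for each $x\in\fg_1$ there is $x'\in\fg_1$ with $x'^2\in\ft$ and $p(x'^2)=p(x^2)$. (Finer decompositions of odd elements are given in~\cite{es}.)

Let $x^2=s+e$ be the Jordan decomposition. Both $s$ and $e$ annihilate $x$. If $e\ne0$, include $e$ in an $\mathfrak{sl}(2)$-triple $(e,h,f)$ commuting with $s$. Then $x$ is a sum of eigenvectors of $h$ with nonnegative eigenvalues, so its component of eigenvalue $0$ has square $s$. Conjugating $s$ into $\ft$ by the complexification of $G_0$ proves the claim.

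For a subtorus $S\subset T$, the set
\[
 Z_S=\{x\in\fg_1\mid p(x^2)\in p(\Lie S\otimes\CC)\}
\]
is Zariski closed, because $p|_\ft$ is finite. By the claim, $\fg_1$ is covered by the sets $Z_S$ with $S$ of the form $A(x')$. There are only countably many subtori, so $Z_S=\fg_1$ for one such $S$. Let $x$ be toral. After conjugation we may assume that $x^2\in\ft$. Then $x\in Z_S$ means that $A(x)\subset wS$ for some $w\in W$. This proves part~1, and shows that $S$ is a defect torus.

If $A=A(Q)$ is a defect torus of $G$, it is also one of $L$, since $Q\in\fl_1$. Being central in $L$, it is the only one. The argument above, applied to $L$, shows that the semisimple part of $x^2$ lies in $\fa$ for all $x\in\fl_1$.

Conversely, assume the condition of part~2, and let $A(Q')\supset A$ be a defect torus. Then $Q'\in\fl_1$, and $Q'^2$ is both semisimple and nilpotent modulo $\fa$. Hence $Q'^2\in\fa$ and $A(Q')=A$.
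\end{proof}

From now on $A$ is a defect torus. Put
\[
 \fd_1=\{x\in\fl_1\mid x^2\in\fa\}\,,\qquad \fd=\fa\oplus\fd_1\,,\qquad
 \fp=[[\fl_1,\fl_1],\fl_1]\,.
\]

\begin{prop}\label{prop.str}
The set $\fd_1$ is a linear subspace, and $\fd$ is an ideal of $\fl$. We have $\fl_1=\fd_1\oplus\fp$ and $[\fp,\fd_1]=0$. The subspaces $\fp$ and $\fd_1$ are orthogonal for any invariant form on $\fl$. Finally,
\begin{equation}\label{eq.str}
 \fl_0\oplus\fp\cong\mathfrak r\times\mathfrak{osp}(1|2k_1)\times\dots\times\mathfrak{osp}(1|2k_l)\,,
\end{equation}
where $\mathfrak r$ is a reductive Lie algebra and $l\geq0$.
\end{prop}

\begin{proof}
Consider the subspace $\fd_1'=\{x\in\fl_1\mid[x,\fl_1]\subset\fa\}\subset\fd_1$. Then $\fa\oplus\fd_1'$ is an ideal of $\fl$; let $\fq$ be the quotient. All squares of odd elements of $\fq$ are nilpotent, and no nonzero element of $\fq_1$ commutes with $\fq_1$. To prove that $\fd_1=\fd_1'$, we show that the cone $C=\{x\in\fq_1\mid x^2=0\}$ is zero.

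We use two observations. First, if $x\in C$ and $y\in\fq_1$, then
\[
 [x,y]=\lim_{t\to0}t^{-1}(x+ty)^2
\]
is nilpotent. Second, choose opposite Borel subalgebras $\mathfrak b^\pm\subset\fq_0$, and put $\fn^\pm=[\mathfrak b^\pm,\mathfrak b^\pm]$. A $\mathfrak b^\pm$-stable subspace consisting of nilpotent elements lies in $\fn^\pm$. Indeed, it is spanned by root vectors, and together with a root vector of the wrong sign it would contain the coroot.

Suppose that $C\ne0$. By Borel's fixed point theorem, $C$ contains a highest weight vector $x$. It generates a simple $\fq_0$-module $M$. A lowest weight vector $x^-$ of $M$ is conjugate to a multiple of $x$, so it also lies in $C$. By the two observations, $[x,\fq_1]\subset\fn^+$ and $[x^-,\fq_1]\subset\fn^-$. Hence $[x,x^-]=0$. A tensor product of two simple modules is generated by the product of a highest and a lowest weight vector. Therefore $[M,M]=0$, and $M\subset C$.

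Now let $y$ be a lowest weight vector of any simple submodule $M'\subset\fq_1$. The observations give $[M,y]\subset\fn^-$. So $[x,y]\in\fn^+\cap\fn^-=0$, and $[M,M']=0$. Thus $M$ commutes with $\fq_1$, a contradiction. We conclude that $C=0$ and $\fq=\fl/\fd$.

The next step follows Djokovi\'c and Hochschild~\cite{dh}, in the form given by Sherman~\cite{sh}. If $x\in\fq_1$ is a nonzero vector of weight $\lambda$, then $x^2$ is nonzero and nilpotent, so $2\lambda$ is a root of $\fq_0$. The weight space of $\lambda$ is one-dimensional, since it carries a quadratic form without isotropic vectors. A root equal to twice an integral weight is a long root of a component of type $C_k$, $k\geq1$. Hence $\fq_1$ is the sum of the standard modules $V_j$ of distinct simple ideals $\fs_j\cong\mathfrak{sp}(2k_j)$ of $\fl_0$.

Lift $\bigoplus V_j$ to an $\fl_0$-stable complement of $\fd_1$ in $\fl_1$. The bracket on $V_j$ is nonzero and $S^2V_j\cong\fs_j$, so $\fs_j\oplus V_j\cong\mathfrak{osp}(1|2k_j)$. For $i\ne j$ we have $[V_i,V_j]=0$, because $V_i\otimes V_j$ does not occur in $\fl_0$. By the Jacobi identity,
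\[
 [[\fl_1,\fl_1],\fd_1]\subset[\fl_1,\fa]=0\,.
\]
So every $\fs_j$ acts trivially on $\fd_1$, and there is no nonzero invariant pairing between $V_j$ and $\fd_1$. In particular $[V_j,\fd_1]$, which lies in $\fa$, is zero. It follows that $\fp=\bigoplus V_j$, and all the assertions are proved.
\end{proof}

We call $\fd$ the \emph{defect subalgebra} and put $\delta(G)=\dim\fd$, a superdimension. By Proposition~\ref{prop.conj}, it does not depend on the choice of $A$. The name is taken from~\cite{ss}, where such subalgebras are defined by means of roots in the contragredient case. They are close to the detecting subalgebras of~\cite{bkn}.

\subsection{The core and its volume}

Define the \emph{core} of $G$ to be the subgroup
\[
 G^\flat=\bigl(N_{G_0}(A),\,\fg^\flat\bigr)\,,\qquad \fg^\flat=\fl_0\oplus\fp\,.
\]
Note that its body is the whole normalizer of $A$, which is usually disconnected.

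We shall need the volume of the unit supersphere~\cite[Theorem~1]{vor}:
\begin{equation}\label{eq.sph}
 \V(\sph^{n-1|2m})=\frac{2\sqrt\pi}{\Gamma(\frac n2-m)}\,.
\end{equation}
This supersphere is $\osp(n|2m)/\osp(n-1|2m)$, with the metric coming from the form $-\frac12\str x^2$ on matrices.

\begin{prop}\label{prop.nonzero}
Every invariant volume element on a homogeneous space of $G^\flat$ has nonzero integral.
\end{prop}

\begin{proof}
By~\eqref{eq.str}, $G^\flat/G^\flat_0$ is a product whose $j$th factor is one of the two components of $\sph^{0|2k_j}$. The Killing forms of the factors $\mathfrak{osp}(1|2k_j)$ give it an invariant metric. Its volume is nonzero by~\eqref{eq.sph}. By the product formula~\eqref{eq.fub}, $G^\flat$ has nonzero volume. Applying~\eqref{eq.fub} again, we get the statement for any $G^\flat/H$.
\end{proof}

\section{Homogeneous supermanifolds}\label{sec.hom}

\subsection{The core of a homogeneous supermanifold}

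Let $X=G/K$. We regard elements of $\fg$ as vector fields on $X$, and denote by $\fk_y$ the stabilizer of a point $y\in X_0$. The fixed locus $X^A$ is a closed submanifold, since the action of a compact group can be linearized near a fixed point. Its tangent space at $y$ is $(\fg/\fk_y)^A=\fl/(\fl\cap\fk_y)$. So each component $Y$ of $X^A$ is an orbit of the identity component $L^\circ$ of $L$.

Suppose that $\fd\subset\fk_y$ for some point $y$ of $Y$. Then $\fd$, being an ideal of $\fl$, acts on $Y$ by zero vector fields. The union of all such components will be called the \emph{core} of $X$ and denoted by $X^\flat$.

\begin{prop}\label{prop.xcore}
The core $X^\flat$ is nonempty if and only if $\delta(K)=\delta(G)$. In this case a defect torus of $K$ is a defect torus of $G$. Taking it for $A$, we have $K^\flat=G^\flat\cap K$ and $X^\flat=G^\flat/K^\flat$.
\end{prop}

\begin{proof}
Write $A=A(Q)$, so that $Q\in\fd_1$. A stabilizer containing $\fd$ has $A$ as a defect torus and $\fd$ as a defect subalgebra. Hence $X^\flat\neq\varnothing$ implies $\delta(K)=\delta(G)$.

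Conversely, let $\delta(K)=\delta(G)$. Comparing even dimensions, we see that a defect torus $A$ of $K$ is one of $G$. The defect subalgebra of $K$ is then $\fd\cap\fk$. Comparing odd dimensions gives $\fd\subset\fk$, so the base point lies in $X^\flat$. The space $\fp$ constructed for $K$ is contained in $\fp\cap\fk$ and is complementary to $\fd_1$ in $\fl_1\cap\fk$. So it equals $\fp\cap\fk$, and $K^\flat=G^\flat\cap K$.

Let $gK$, with $g\in G_0$, be any point of $X^\flat$. Then $g^{-1}Ag$ is a defect torus of $K$, and so equals $kAk^{-1}$ for some $k\in K_0$. Thus $gk\in N_{G_0}(A)$, and $G^\flat_0$ is transitive on the body of $X^\flat$. Since $\fl=\fg^\flat\oplus\fd_1$, the fields from $\fg^\flat$ span the tangent spaces of $X^\flat$.
\end{proof}

\subsection{A volume element in the normal directions}

Call $Q\in\fd_1$ \emph{regular} if $A(Q)=A$. For each nonzero weight $\chi$ of $A$, the quadratic form $\chi(x^2)$ on $\fd_1$ is nonzero. So the regular elements form the complement of countably many quadrics.

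Let $Q$ be regular. Embed $X_0$ equivariantly in a unitary representation of $A$, and consider the coordinate functions of nonzero weight. By averaging, extend them and their complex conjugates to even functions $u_j$ and $u_j'$ on $X$ of the same respective weights. Then $Q^2u_j=\lambda_ju_j$ with $\lambda_j\ne0$. Put
\begin{equation}\label{eq.F}
 \beta=\sum\lambda_j^{-1}u_j'\,Qu_j\,,\qquad
 F=Q\beta=\sum\bigl(u_j'u_j+\lambda_j^{-1}\,Qu_j'\,Qu_j\bigr)\,.
\end{equation}
The function $\beta$ is $A$-invariant, so $QF=0$. Functions of nonzero weight vanish on $X^A$, so $F$ lies in the square of the ideal of $X^A$. Its quadratic part is a quadratic form $H$ on the normal bundle $N$ of $X^A$. The restriction of $F$ to $X_0$ is $\sum|u_j|^2$. It is positive away from $X_0^A$, and $H$ is positive definite on the normal bundle of $X_0^A$ in $X_0$.

If $Q$ vanishes at a point $y\in X_0^A$, it acts on $N_y$ by an odd operator with invertible square. The even part of $N_y$ is a real representation of $A$ without fixed vectors. Hence
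\begin{equation}\label{eq.rank}
 \dim N_y=2k|2k\quad\text{for some }k\,.
\end{equation}
Over $X^\flat$ the field $Q$ vanishes identically, so it acts on $N$ as an odd automorphism of vector bundles.

\begin{prop}\label{prop.nu}
Over $X^\flat$, the form $H$ is nondegenerate. All fiber metrics on $N|_{X^\flat}$ that are invariant under $A$ and $Q$ have the same volume element.
\end{prop}

We denote this volume element by $\nu_Q$.

\begin{proof}
Divide the nonzero weights of $A$ into two opposite halves. At a point $y$ of the body, choose even linear functions $z_1,\dots,z_k$ with weights in the first half, such that the $z_a,\bar z_a$ are coordinates on the even part of $N_y$. Then $\theta_a=Qz_a$ and $\theta_a'=Q\bar z_a$ are odd coordinates. We have $Q\theta_a=c_az_a$ and $Q\theta'_a=-c_a\bar z_a$ with $c_a\ne0$. Consequently every invariant even quadratic form on $N_y$ that is real on the even part is
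\[
 \sum h_{ab}\bigl(\bar z_az_b+c_b^{-1}\theta_a'\theta_b\bigr)\,.
\]
Here $h$ is Hermitian, and $h_{ab}=0$ unless $z_a$ and $z_b$ have the same weight. The form is nondegenerate exactly when $h$ is, which proves the first assertion.

Suppose that $h$ has $q$ negative eigenvalues. Up to factors independent of $h$, the even variables contribute $i^{2q}|\det h|=\det h$ to the volume element (see Appendix~\ref{sec.app}). The odd variables contribute the inverse Pfaffian, that is, $(\det h)^{-1}$. So the ratio $f$ of the volume elements of two invariant metrics equals $1$ on the body.

The two metrics differ by an even automorphism $E$ of $N$ commuting with $Q$. Since $Q$ identifies $N$ with $\Pi N$, we have $\Ber E=(\Ber E)^{-1}$. Thus $f^4=1$. As $f-1$ is nilpotent, $f=1$.
\end{proof}

\subsection{Reduction to the core}

The following statement does not require a metric.

\begin{theorem}\label{thm.loc}
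Let $dV$ be an invariant volume element on $X=G/K$. If $\delta(K)\ne\delta(G)$, then $\vol X=0$. If $\delta(K)=\delta(G)$, then $\ind X^\flat=\ind X$ and
\begin{equation}\label{eq.loc}
 \V(X)=\frac1{g_{\dim X^\flat}}\int_{X^\flat}\frac{dV}{\nu_Q}
\end{equation}
for every regular $Q$ outside a finite union of proper subspaces of $\fd_1$.
\end{theorem}

\begin{proof}
In each component of $X^A$ not contained in $X^\flat$, pick a point $y$. Choose a regular $Q$ outside the proper subspaces $\fd_1\cap\fk_y$.

Let $\varphi$ be a smooth compactly supported function on the real line with $\varphi(0)=1$. With $\beta$ and $F$ as in~\eqref{eq.F}, put $I(t)=\int_X\varphi(tF)\,dV$. Then
\[
 I'(t)=\int_XQ\bigl(\beta\,\varphi'(tF)\bigr)\,dV=0\,,
\]
so $I(t)=I(0)=\vol X$. For large $t>0$, $I(t)$ is a sum of integrals $I_Y(t)$ over small disjoint neighborhoods of the components $Y$ of $X^A$. If $Q$ has no zeros on $Y$, then $I_Y(t)=0$ for large $t$, by Proposition~\ref{prop.acyc}.

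Suppose that $Q$ has a zero on $Y$. Take local coordinates $(y,v)$ in which $Y$ is given by $v=0$, and substitute $t^{-1/2}v$ for $v$. By~\eqref{eq.rank}, this substitution has Berezinian $1$. As $t\to\infty$, the function $tF$ tends to $H$, and $dV$ tends to a fiberwise constant volume element $dV_N$ on the total space of $N|_Y$. The field $Q$, being tangent to $Y$, tends to its linearization. The convergence is locally uniform with all derivatives. The supports of $\varphi(tF)$ stay bounded in $v$, because $H$ is positive definite on the body. Using a partition of unity, we obtain
\[
 \lim_{t\to\infty}I_Y(t)=\int_Y\mu\,,
\]
where $\mu$ is the integral of $\varphi(H)\,dV_N$ along the fibers of $N$. The linearization of $Q$ preserves $H$ and $dV_N$ and projects to $Q|_Y$. So $\mu$ is a smooth $Q$-invariant density on $Y$. There are two cases.

\emph{Case 1: $Y$ is not contained in $X^\flat$.} Write $Y=L^\circ/M$ with $M=(M_0,\fm)$. Since $[\fd_1,\fl_1]\subset\fa\subset\fm$, the pair $M'=(M_0,\fm+\fd_1)$ is a subgroup. The projection $\pi\colon Y\to L^\circ/M'$ is the identity on bodies, and the ideal $\fd$ acts trivially on $L^\circ/M'$. Hence $(\pi^*\psi)\mu$ is $Q$-invariant for every function $\psi$ on $L^\circ/M'$.

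Let $\Omega\subset Y_0$ be the open set where $Q\ne0$. If $\psi$ is supported in $\Omega$, then $\int_Y(\pi^*\psi)\mu=0$ by Proposition~\ref{prop.acyc}. So the smooth density $\pi_*\mu$ vanishes on $\Omega$. By the choice of $Q$, the complement of $\Omega$ is a proper real-analytic subset of the connected manifold $Y_0$. Thus $\Omega$ is dense, $\pi_*\mu=0$, and $\int_Y\mu=0$.

\emph{Case 2: $Y\subset X^\flat$.} Here $dV_N=(dV/\nu_Q)\cdot\nu_Q$, and $\nu_Q$ is the volume element of $H$ by Proposition~\ref{prop.nu}. In a local frame bringing $H$ to the standard form, formula~\eqref{eq.rad} gives
\[
 \mu=g_{2k|2k}\,\frac{dV}{\nu_Q}\,.
\]

It remains to sum over $Y$ and use Proposition~\ref{prop.xcore}, together with the equality $\dim X=\dim X^\flat+2k|2k$.
\end{proof}

\subsection{Formula for the volume}

We arrive at the main result.

\begin{theorem}\label{thm.main}
Let $G$ be a compact supergroup, $K$ a subgroup, and let $X=G/K$ carry an invariant metric.

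1. The volume of $X$ is nonzero if and only if $\delta(K)=\delta(G)$.

2. In this case the metric is nondegenerate on $X^\flat=G^\flat/K^\flat$, and
\[
 \V(G/K)=\V(G^\flat/K^\flat)\,.
\]

The same holds for an invariant even symplectic form with an invariant Liouville volume element. In that case $X^\flat$ is symplectic, and is taken with the Liouville element $dV/\nu_Q$, which does not depend on $Q$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm.loc} we may assume that $\delta(K)=\delta(G)$. Along $X^\flat$, the tangent bundle of $X$ is the sum of the part of weight zero, which is $TX^\flat$, and the part of nonzero weights, which is $N$. They are orthogonal for any invariant form. The metric on $N$ is invariant under $A$ and $Q$, so its volume element is $\nu_Q$. Hence $dV/\nu_Q$ is the Riemannian volume element of $X^\flat$. Now part~2 is formula~\eqref{eq.loc}, and the volume is nonzero by Proposition~\ref{prop.nonzero}.

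For a symplectic form $\omega$, let $J$ act on $N$ by $i$ on one half of the weights and by $-i$ on the opposite half. Then $\omega(\,\cdot\,,J\,\cdot\,)$ is a fiber metric invariant under $A$ and the whole of $\fd_1$. By Proposition~\ref{prop.nu}, its volume element is $\nu_Q$ for every regular $Q$. So $\nu_Q$ does not depend on $Q$, and is therefore invariant under $N_{G_0}(A)$. It is invariant under $\fp$, because $\fp$ commutes with $A$ and $Q$. Since $\Ber J=1$, it is a Liouville element for $\omega|_N$. Thus $dV/\nu_Q$ is a $G^\flat$-invariant Liouville element on $X^\flat$, and we conclude as before.
\end{proof}

\begin{coro}
Let $G$ be a real Lie supergroup with compact body, and let $X=G/K$ carry an invariant metric. Then $X^\flat$ is either empty or an ordinary manifold of dimension $\ind X$. In particular:
\begin{itemize}
\item $\V(X)=0$ if $\ind X<0$;
\item $\V(X)$ is a nonnegative integer if $\ind X=0$;
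\item $\V(X)\geq0$ if the metric is positive definite on $X_0$.
\end{itemize}
\end{coro}

\begin{proof}
The space $\fl_1$ is spanned by real elements $x$. For these, $x^2$ is semisimple, so $x\in\fd_1$ by Proposition~\ref{prop.conj}. Hence $\fp=0$.
\end{proof}

\begin{example}\label{ex.q}
Part~1 of Theorem~\ref{thm.main} fails if only an invariant volume element is assumed. For the $\Pi$-symmetric Grassmannian we have $\fg=\fq(n)$ and $\fk=\fq(r)\times\fq(n-r)$. Both have the diagonal $\fq(1)^n$ as a defect subalgebra. Nevertheless, the volume is zero when $r(n-r)$ is odd~\cite{ss}. Here the contributions of the points of the core to~\eqref{eq.loc} cancel.
\end{example}

\subsection{The Macdonald formula}

Suppose that $\fg$ carries an even nondegenerate $G$-invariant symmetric form, real on $\Lie G_0$. If the form is nondegenerate on $\fk$, its restriction to $\fk^\perp$ defines the \emph{normal metric} on $G/K$. The form is nondegenerate on $\fl$, and hence on $\fg^\flat$ by Proposition~\ref{prop.str}. Put
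\[
 v(G)=\V(G^\flat)\,.
\]
Choose a maximal torus $T\supset A$ of $G_0$. We regard roots as real linear functions on $\Lie T$, so that $\exp h$ acts on a root space by $e^{i\alpha(h)}$. Let $\Delta_0^+$ and $\Delta_1^+$ be the even and odd positive roots of $\fg^\flat$, and let
\[
 \rho=\frac12\sum_{\alpha\in\Delta_0^+}\alpha-\frac12\sum_{\alpha\in\Delta_1^+}\alpha\,.
\]

\begin{theorem}\label{thm.mac}
For a normal metric,
\begin{equation}\label{eq.ratio}
 \V(G/K)=\begin{cases}v(G)/v(K)&\text{if }\delta(K)=\delta(G)\,,\\0&\text{otherwise,}\end{cases}
\end{equation}
where
\begin{equation}\label{eq.mac}
 v(G)=\bigl|\pi_0\bigl(N_{G_0}(A)\bigr)\bigr|\cdot\V(T)\,
 \prod_{\alpha\in\Delta_0^+}\frac{2}{(\rho,\alpha)}\prod_{\alpha\in\Delta_1^+}\frac{(\rho,\alpha)}2\,.
\end{equation}
\end{theorem}

\begin{proof}
Let $\delta(K)=\delta(G)$, and choose $A\subset K_0$ as in Proposition~\ref{prop.xcore}. The tangent space of $X^\flat$ at the base point is $(\fk^\perp)^A$, the orthogonal complement of $\fl\cap\fk$ in $\fl$. The decompositions $\fl=\fg^\flat\oplus\fd_1$ and $\fl\cap\fk=\fk^\flat\oplus\fd_1$ are orthogonal. So the metric induced on $G^\flat/K^\flat$ is normal, and~\eqref{eq.ratio} follows from Theorem~\ref{thm.main} and~\eqref{eq.fub}.

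For an ordinary connected compact group $C$ with a positive definite form and maximal torus $T$, the classical formula is
\[
 \V(C/T)=\prod_{\alpha>0}\frac2{(\rho_0,\alpha)}\,,
\]
where $\rho_0$ is the half-sum of the positive roots (see~\cite{mac} and~\cite[Ch.~7]{bgv}). Changing the sign of the form on a simple factor with $r$ positive roots multiplies both sides by $(-1)^r$. So the formula holds for indefinite forms too. We apply it to the identity component of $G_0^\flat$, and use $v(G)=\V(G_0^\flat)\,\V(G^\flat/G^\flat_0)$.

It remains to consider one factor $\mathfrak{osp}(1|2k)$. The form on it is $-\frac1{2c}\str x^2$ for some $c\ne0$. Its odd positive roots $\gamma_1,\dots,\gamma_k$ are orthogonal, with $(\gamma_j,\gamma_j)=-c$. We number them so that $\rho_0=\sum j\gamma_j$ and $\rho=\sum(j-\frac12)\gamma_j$. By~\eqref{eq.sph}, the corresponding factor of $G^\flat/G_0^\flat$ has normalized volume
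\[
 \frac{c^k\sqrt\pi}{\Gamma(\frac12-k)}=\prod_{j=1}^k(\rho,\gamma_j)\,.
\]
On the other hand, over the even positive roots of this factor,
\[
 \prod\frac{(\rho,\alpha)}{(\rho_0,\alpha)}=\prod_{j=1}^k\prod_{a=1}^j\frac{a+j-1}{a+j}=2^{-k}\,.
\]
These two identities give~\eqref{eq.mac}.
\end{proof}

\begin{example}
Let $G$ be connected, with $\fg$ one of $F(4)$, $G(3)$ or $D(2,1;\alpha)$, $\alpha$ real. Take for $Q$ the sum of nonzero root vectors for $\pm\gamma$, where $\gamma$ is an isotropic odd root. The roots of $\fl$ are those orthogonal to $\gamma$, and the only odd ones among them are $\pm\gamma$. So $A(Q)$ is a defect torus, by Proposition~\ref{prop.conj}. The product in~\eqref{eq.mac} is over a root system of type $A_2$, $A_1$ or $\varnothing$, respectively.
\end{example}

\begin{Rem}
The subgroup $K=(N_{G_0}(A),\fl)$, which is the normalizer of $\fd$, has the same defect subalgebra and core as $G$. Hence $\V(G/K)=1$. This is a numerical counterpart of the third Sylow theorem for finite groups. The analogy is discussed in the introduction to~\cite{ssv}, where volumes are defined only up to a nonzero factor.
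\end{Rem}

\section{Classical supermanifolds}\label{sec.class}

\subsection{The unitary and orthosymplectic supergroups}

As the \emph{standard} forms we take $-\str x^2$ for $\un(n|m)$ and $-\frac12\str x^2$ for $\osp(n|2m)$. Put
\[
\begin{array}{lll}
 d=\min(n,m)\,, & z=n-m & \text{for }\un(n|m)\,,\\[2pt]
 d=\min(\lfloor n/2\rfloor,m)\,,\quad & z=n-2m\quad & \text{for }\osp(n|2m)\,.
\end{array}
\]
The number $d$ is the defect in the sense of Kac and Wakimoto~\cite{kw}.

Split off from the defining representation $d$ orthogonal summands of the form $\CC^{1|1}$ in the first case and $\CC^{1|1}\oplus(\CC^{1|1})^*$ in the second. This gives a subgroup $\un(1|1)^d\times G'$, where
\[
 G'=\un(n-d\,|\,m-d)\quad\text{or}\quad G'=\osp(n-2d\,|\,2m-2d)\,.
\]
Let $A$ be the center of $\un(1|1)^d$. It equals $A(Q)$ for a suitable odd $Q\in\mathfrak{gl}(1|1)^d$, and its centralizer is $\un(1|1)^d\times G'$. Squares of odd elements of $\mathfrak{gl}(1|1)^d$ lie in $\fa$. The factor $G'$ is either an ordinary group or $\osp(1|2k)$, where such squares are nilpotent. By Proposition~\ref{prop.conj}, $A$ is a defect torus, and $\delta(G)=d|2d$.

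The normalizer of $A$ permutes the $d$ weights of $A$, and in the orthosymplectic case it also changes their signs. So the centralizer has index $w$ in it, where
\[
 w=d!\ \text{ for }\un(n|m)\,,\qquad w=2^dd!\ \text{ for }\osp(n|2m)\,.
\]
The body of each $\un(1|1)$ is a torus with the metric $ds^2-dt^2$ in angular coordinates. Its normalized volume is $4\pi i$. Therefore
\begin{equation}\label{eq.vclass}
 v(G)=w\,(4\pi i)^d\,\V(G')\,.
\end{equation}

\subsection{Analytic formula for the volume}

Let $\BG$ be the Barnes function, so that $\BG(z+1)=\Gamma(z)\BG(z)$ and $\BG(1)=1$. Define the meromorphic functions
\[
 \V(\un;z)=\frac{(2\sqrt\pi)^z\,2^{z(z-1)/2}}{\BG(z+1)}\,,\qquad
 \V(\ort;z)=\frac{(2\sqrt\pi)^z\,\BG(\frac12)}{\BG(\frac{z+1}2)\,\BG(\frac z2+1)}\,.
\]
With $d$ and $z$ as above, put
\begin{align*}
 \V_\e(\un(n|m))&=d!\,(2\pi i\e)^m\,\V(\un;z+\e)\,,\\
 \V_\e(\osp(n|2m))&=2^dd!\,(2\pi i\e)^m\,\V(\ort;z+\e)\,.
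\end{align*}
If the form is $R^2$ times the standard one, with $R>0$, include the factor $R^{\,\ind G+2d}$. Extend $\V_\e$ to products multiplicatively.

\begin{theorem}\label{thm.an}
Let $G$ and $K$ be products of unitary and orthosymplectic supergroups, each factor carrying a positive multiple of the standard form. For any isometric embedding of $K$ as a subgroup of $G$,
\[
 \V(G/K)=\lim_{\e\to0}\frac{\V_\e(G)}{\V_\e(K)}\,.
\]
\end{theorem}

\begin{proof}
It is enough to prove that
\begin{equation}\label{eq.asym}
 \V_\e(G)\sim v(G)\,(\e/2)^{d}\qquad\text{as }\e\to0\,,
\end{equation}
where $d$ is the sum of the defects of the factors. Indeed, $d$ is the dimension of a defect torus, so it is no larger for $K$ than for $G$, and we can apply~\eqref{eq.ratio}.

Both sides of~\eqref{eq.asym} are multiplicative. They scale in the same way with $R$, since $\ind G^\flat=\ind G+2d$. So let $G$ be a single factor with the standard form. We have $\V_\e(G)=w(2\pi i\e)^d\,\V_\e(G')$. By~\eqref{eq.vclass}, it remains to prove that $\V_\e(G')\to\V(G')$, where $G'$ is one of
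\[
 \un(k)\,,\quad\ort(k)\,,\quad\un(0|k)\,,\quad\osp(0|2k)\,,\quad\osp(1|2k)\,.
\]
Our two functions equal $1$ at $z=0$ and satisfy
\begin{gather*}
 \frac{\V(\un;z)}{\V(\un;z-1)}=\frac{2^z\sqrt\pi}{\Gamma(z)}\,,\qquad
 \frac{\V(\ort;z)}{\V(\ort;z-1)}=\frac{2\sqrt\pi}{\Gamma(z/2)}\,,\\
 \frac{\V(\ort;z)}{\V(\ort;z-2)}=\frac{2^z\sqrt\pi}{\Gamma(z-1)}\,.
\end{gather*}
The first relation and~\eqref{eq.mac} settle the case of $\un(k)$. The second relation and~\eqref{eq.sph} settle $\ort(k)$, and reduce $\osp(1|2k)$ to $\osp(0|2k)$. For the two remaining series, \eqref{eq.mac} gives
\begin{align*}
 \frac{\V(\un(0|k))}{\V(\un(0|k-1))}&=\frac{(-1)^{k-1}\,i\,2^k\sqrt\pi}{(k-1)!}\,,\\
 \frac{\V(\osp(0|2k))}{\V(\osp(0|2k-2))}&=-\frac{i\,2^{2k-1}\sqrt\pi}{(2k-1)!}\,.
\end{align*}
By the first and third relations, the corresponding ratios of the $\V_\e$ are
\[
 \frac{2\pi i\e\,\Gamma(1-k+\e)}{2^{1-k+\e}\sqrt\pi}\qquad\text{and}\qquad
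 \frac{2\pi i\e\,\Gamma(1-2k+\e)}{2^{2-2k+\e}\sqrt\pi}\,.
\]
Since $\e\,\Gamma(\e-j)\to(-1)^j/j!$, they have the required limits.
\end{proof}

\subsection{Flag, Stiefel and symmetric supermanifolds}

In the following examples the values refer to the standard normal metric. By Theorem~\ref{thm.main}, the conditions for vanishing hold for every invariant metric.

\begin{example}
Let $X=\un(n|m)/\prod\un(n_j|m_j)$ be a complex flag supermanifold, and put $z_j=n_j-m_j$. The volume is nonzero exactly when all $z_j\geq0$ or all $z_j\leq0$. In the first case,
\[
 \V(X)=\frac{m!}{\prod m_j!}\;2^{\sum_{i<j}z_iz_j}\;\frac{\prod\BG(z_j+1)}{\BG(z+1)}\,.
\]
For two blocks, this is the formula conjectured in~\cite{vor}, with $R=\sqrt2$, multiplied by a binomial coefficient. That case is due to Serganova and Sherman~\cite{ss}. The coefficient is the number of components of the core.
\end{example}

\begin{example}
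Let $X=\osp(n|2m)/\prod\osp(n_j|2m_j)$, with $\sum n_j=n$ and $\sum m_j=m$. This family contains the real and quaternionic Grassmann and flag manifolds. Put $z_j=n_j-2m_j$. The defects of the factors are $d_j=m_j+\min(0,\lfloor z_j/2\rfloor)$. The condition $d=\sum d_j$ shows that the volume is nonzero in exactly two cases: either all $z_j\geq0$, or all $z_j\leq1$ and at most one $z_j$ is odd. In both cases,
\[
 \V(X)=\frac{d!}{\prod d_j!}\;\lim_{\e\to0}\frac{\V(\ort;z+\e)}{\prod\V(\ort;z_j+\e)}\,.
\]
\end{example}

\begin{example}
The Stiefel supermanifold $\un(n|m)/\un(n-r|m-s)$ has nonzero volume exactly when $\min(n,m)=\min(n-r,m-s)$. This forces $rs=0$, as proved in~\cite{vor}. For $s=0$ and $r\leq z$, the normalized volume is $\V(\un;z)/\V(\un;z-r)$. This is the formula of~\cite{vor} up to a power of $2$, which depends on the choice of invariant metric.

The orthosymplectic case is different. For $r,s>0$, the volume of $\osp(n|2m)/\osp(n-r|2m-2s)$ is nonzero exactly when $r=1$, $n$ is odd and $n-1\leq2(m-s)$.
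\end{example}

\begin{example}
The volume of $\osp(2n|2m)/\un(n|m)$ never vanishes. With $z=n-m$ of either sign,
\[
 \V\bigl(\osp(2n|2m)/\un(n|m)\bigr)=2^m\,\frac{(2\sqrt\pi)^z}{2^{z(z-1)/2}}\,\frac{\BG(\frac12)}{\BG(z+\frac12)}\,.
\]
By contrast, the volume of $\un(n|2m)/\osp(n|2m)$ is zero whenever $nm>0$. This is so even for $z=n-2m\geq0$, when the corresponding classical manifold $\un(z)/\ort(z)$ has positive volume.
\end{example}

\section{Conclusions. Discussion}\label{sec.disc}

Theorem~\ref{thm.main} explains the role of the Gaussian factor and of the indices in~\cite{vor}. The core has the same index as the supermanifold, and the normal directions contribute exactly their Gaussian factor. For a classical supermanifold, the core consists of copies of a smaller space of the same series. Direct analytic continuation misses the number of copies, which may be zero. Theorem~\ref{thm.an} restores this information by treating the volume of a supergroup as a zero whose order is the defect.

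Two limitations should be mentioned. We have assumed that a compact supergroup acts transitively, and have not considered compact supermanifolds that are homogeneous only under a noncompact one. Also, without a metric or a symplectic form, formula~\eqref{eq.loc} still holds, but the integral in it can vanish, as Example~\ref{ex.q} shows.

It would be interesting to compare $v(G)$ with the behavior of the universal volume function of Mkrtchyan and Veselov~\cite{mv} near the points of Vogel's plane that correspond to Lie superalgebras.

\appendix

\section{Background on volume elements and integrals}\label{sec.app}

\subsection{Volume elements}

We integrate Berezin densities, so no orientation is needed. A \emph{volume element} is a density whose local coefficient is even and invertible. A \emph{metric} is an even nondegenerate symmetric form that is real, possibly indefinite, on the even part at the points of the body. The same reality condition is imposed on symplectic forms.

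The volume element of a metric $g$ is $\sqrt{\Ber g}\,Dx$. We fix the branch at the points of the body by requiring that the form
\[
 x_1^2+\dots+x_p^2-x_{p+1}^2-\dots-x_{p+q}^2+2\xi_1\eta_1+\dots+2\xi_m\eta_m
\]
have the volume element $i^qD(x,\xi,\eta)$, where $\int e^{-2\xi\eta}D(\xi,\eta)=2$. This is well defined, because real orthogonal matrices have determinant $\pm1$ and symplectic matrices have determinant $1$. It is multiplicative in orthogonal sums, and for $q=0$ it is the convention of~\cite{vor}. A \emph{Liouville element} of a symplectic form $\omega$ is $\sqrt{\Ber\omega}\,Dx$, with any consistent choice of the branch.

The product of an invariant volume element on $G/K$ and a left-invariant one on $K$ is a left-invariant volume element on $G$. For these elements,
\begin{equation}\label{eq.fub}
 \vol G=\vol(G/K)\cdot\vol K\,.
\end{equation}
This is Fubini's theorem in local trivializations of $G\to G/K$; see~\cite{ah}. For a normal metric, the three Riemannian volume elements are related in this way.

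\subsection{Two integrals}

The first statement is due to Schwarz and Zaboronsky~\cite{sz}; for cs-manifolds see~\cite{sv}. Let a compact torus $A$ act on a supermanifold. Let $Q$ be an odd $A$-invariant vector field whose square is the field of an element of $\fa$. A \emph{zero} of $Q$ is a point of the body at which its value vanishes.

\begin{prop}\label{prop.acyc}
If $\mu$ is a compactly supported $Q$-invariant density and $Q$ has no zeros on its support, then $\int\mu=0$.
\end{prop}

\begin{proof}
We work on the $A$-invariant open set where $Q\ne0$. Locally there are odd functions $\xi_j$ with $Q\xi_j$ invertible. For a partition of unity $\{\psi_j\}$, put $\sigma=\sum\psi_j\xi_j/Q\xi_j$. Then $Q\sigma=1$ on the body. This property survives averaging over $A$, after which $Q^2\sigma=0$. Now $\mu$ is the Lie derivative along $Q$ of the compactly supported density $(\sigma/Q\sigma)\mu$.
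\end{proof}

The second is the integral of Parisi and Sourlas~\cite{ps}. Let $\varphi$ be smooth and compactly supported. In dimension $2k|2k$, with $k\geq1$, integrating over the odd variables and then passing to polar coordinates gives
\begin{multline}\label{eq.rad}
 \int\varphi\Bigl(|x|^2+2\sum\xi_j\eta_j\Bigr)D(x,\xi,\eta)
 =\frac{(-2\pi)^k}{(k-1)!}\int_0^\infty s^{k-1}\varphi^{(k)}(s)\,ds\\
 =(2\pi)^k\varphi(0)=g_{2k|2k}\,\varphi(0)\,.
\end{multline}
For $k=0$ the result is trivially the same.

\end{document}
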